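\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\newtheorem{quest}[defin]{Question}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}

\title[Countably compact Abelian groups in ZFC]{Countably compact non-torsion Abelian groups of size continuum: a short proof in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC: primary 54H11, 22A05; secondary 54D20, 54A20}
\keywords{countably compact group, convergent sequence, character, ultrafilter}

\begin{document}

\begin{abstract}
We give a short proof, in ZFC, of the classification of the non-torsion Abelian groups of size $\cc$ that carry a countably compact Hausdorff group topology. Each of them carries such topologies of every weight in $[\cc,2^\cc]$, both with and without non-trivial convergent sequences. Bellini, Boero, Rodrigues and Tomita obtained this from $\cc$ selective ultrafilters. The main step of the new proof is an application of the pigeonhole principle.

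Their results from $2^\cc$ selective ultrafilters follow in ZFC as well: the topologies above fall into $2^\cc$ homeomorphism types, and Abelian groups of size at most $2^\cc$ are algebraically countably compact.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Let $G$ be a non-torsion Abelian group with $|G|=\cc$. Dikranjan and Tkachenko \cite{DT} compared the following two properties:

\begin{enumerate}[label=\alph*)]
\item $G$ has free rank $\cc$, and each subgroup $dG[n]$, where $d\mid n$ are positive integers, is finite or of size $\cc$;
\item some Hausdorff group topology on $G$ is countably compact.
\end{enumerate}

They proved in ZFC that b) implies a). Under Martin's Axiom they proved the converse, by means of a topology without non-trivial convergent sequences. A topology with such a sequence was built from $\mathfrak p=\cc$ in \cite{BBCRT}.

Bellini, Boero, Rodrigues and Tomita \cite{BBRT} then used $\cc$ incomparable selective ultrafilters to derive from a) both of the following:

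\begin{enumerate}[label=\alph*),start=3]
\item every cardinal $\kappa\in[\cc,2^\cc]$ is the weight of a countably compact Hausdorff group topology on $G$ with no non-trivial convergent sequence;
\item every cardinal $\kappa\in[\cc,2^\cc]$ is the weight of a countably compact Hausdorff group topology on $G$ with a non-trivial convergent sequence.
\end{enumerate}

Their proof rests on a division of sequences into eleven types and on an extension theorem for arc homomorphisms, both taken from \cite{BBCRT}.

In ZFC, Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} constructed an infinite countably compact Boolean group without non-trivial convergent sequences. Recently Trianon Fraga and Rodrigues \cite{TR} showed that every torsion-free Abelian group of size $\cc$ has a topology of this kind. Their work is the closest to ours. It uses a uniform Kronecker lemma, proved with Haar measure and the Stone--Weierstrass theorem, and a deletion lemma for integer relations of bounded height. It does not cover mixed groups or condition d).

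We prove the whole theorem of \cite{BBRT} with none of these tools, and without the selective ultrafilters.

\begin{teo}[ZFC]\label{main}
For a non-torsion Abelian group of size $\cc$, conditions a), b), c) and d) are equivalent.
\end{teo}

Several ideas are borrowed. The overall plan is the one followed in \cite{BBRT} and \cite{TR}, and earlier in \cite{KTW}: assign limits to sequences in advance, build a homomorphism on a countable subgroup, and extend it by recursion. The convergent sequence $(n!e_n)$, with its fractions, comes from \cite{BBCRT}. The use of finite blocks, arranged so that countably many ultrafilters live on disjoint sets of blocks, comes from \cite{HMRS}. In \cite{TR} it is combined, as here, with successive approximation of homomorphisms. Our sparse sequences are relatives of the $n$-round sets of \cite{DT} (see also \cite{DS}), and the sets $U_z$ below are modelled on Hausdorff's independent families \cite{H}. The simplification comes from the pigeonhole argument in Proposition \ref{local}, the ultrafilters that permit it, and the short proof of Proposition \ref{subseq}.

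\subsection{Basic results, notation and terminology}

Groups are Abelian. A natural number is identified with the set of its predecessors. We write $\T=\mathbb R/\Z$, and $\|t\|$ for the distance from $t\in\T$ to $0$. A \emph{character} is a homomorphism into $\T$. It is \emph{$\epsilon$-small} on a set $S$ if its values on $S$ satisfy $\|t\|\le\epsilon$. Since $\T$ is divisible, characters extend from subgroups, and they separate points.

For $m\in\omega$ let $G[m]=\{x\in G:mx=0\}$, so that $G[0]=G$. The \emph{order of $x$ modulo} a subgroup $K$ is the $m\in\omega$ with $\{d\in\Z:dx\in K\}=m\Z$. Thus order $0$ means infinite order. If $x$ has order $m$ modulo $K$, a character vanishing on $K$ can take any value in $\T[m]$ at $x$.

For a free ultrafilter $p$ on $\omega$, we write $x=p\text{-}\lim_j s_j$ if $\{j:s_j\in V\}\in p$ for every neighborhood $V$ of $x$. Such an $x$ is a cluster point of $s$. A space is countably compact if and only if all its sequences have cluster points.

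An infinite group $\Gamma$ of characters that separates the points of $G$ induces a Hausdorff group topology $\tau_\Gamma$, in which limits and $p$-limits are computed one character at a time. By a theorem of Comfort and Ross \cite{CR}, the $\tau_\Gamma$-continuous characters are exactly the members of $\Gamma$. Hence \emph{the weight of $\tau_\Gamma$ is $|\Gamma|$}. Indeed, it is at most $|\Gamma|$, and if it is $\mu$, then some subgroup of $\Gamma$ of size at most $\mu$ induces the same topology and so equals $\Gamma$.

This theorem and the implication from b) to a), which \cite{BBRT} also quotes, are the only results we cite in the proof of Theorem \ref{main}.

\subsection{Structure of the article}

Section \ref{s.ultra} defines the ultrafilters. Section \ref{s.types} reduces all sequences to sparse ones, on which characters can be prescribed approximately.

Section \ref{s.countable} contains the main step. There a character has to be corrected on a finite block of a sequence while hardly changing on a finite set $Y$. We cut the block into many pieces and find a correction for each piece, ignoring $Y$. Two of these corrections nearly agree on $Y$, so their difference does the job on one piece. We cannot tell in advance which piece this will be, but the ultrafilters accept any outcome.

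Section \ref{s.main} proves Theorem \ref{main}, and Section \ref{s.more} recovers the remaining results of \cite{BBRT}.

\section{The ultrafilters}\label{s.ultra}

\begin{defin}
We define by recursion integers $L_n$ and consecutive finite intervals $I_n$ that partition $\omega$. Given $L_i$ and $I_i$ for $i<n$, put
\[
M_n=\sum_{i<n}|I_i|,\qquad L_n=2^{n(M_n+n+1)}+1,
\]
and let $T_n$ be the set $\prod_{i<n}L_i$. Let $I_n$ be the interval with $L_n^{|T_n|}$ elements that starts at $M_n$, and let $(f_j:j\in I_n)$ list all functions from $T_n$ to $L_n$. Note that $M_n\ge n$.

For $A\subseteq\omega$ and $z\in\prod_{n\in\omega}L_n$, let
\[
I_A=\bigcup_{n\in A}I_n,\qquad U_z=\bigcup_{n\in\omega}\{j\in I_n: f_j(z|_n)=z(n)\}.
\]
\end{defin}

\begin{lem}\label{ultra}
For each free ultrafilter $q$ on $\omega$ there is a free ultrafilter $\hat q$ that contains every $U_z$ and every $I_A$ with $A\in q$.
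\end{lem}

\begin{proof}
Given $A\in q$ and distinct $z_1,\dots,z_r$, take $n\in A$ so large that the restrictions $z_i|_n$ are distinct. For some $j\in I_n$, the function $f_j$ sends each $z_i|_n$ to $z_i(n)$. Then $j\in I_A\cap U_{z_1}\cap\dots\cap U_{z_r}$. So our sets extend to an ultrafilter, which is free because it contains every $I_{\omega\setminus n}$.
\end{proof}

We fix one $\hat q$ for each $q$. Since $q=\{A:I_A\in\hat q\}$, the map $q\mapsto\hat q$ is injective.

\begin{defin}
A family $(q_\alpha)$ of free ultrafilters on $\omega$ is \emph{separated} if for every countable set $D$ of indices there are pairwise disjoint sets $A_\alpha\in q_\alpha$, $\alpha\in D$.
\end{defin}

If $(B_\alpha:\alpha<\cc)$ is an almost disjoint family of infinite subsets of $\omega$, then any choice of free ultrafilters $q_\alpha\ni B_\alpha$ gives a separated family.

\section{Types of sequences}\label{s.types}

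\subsection{Tame characters}

From now on we fix a group $G$ and a sequence $(e_n:n\in\omega)$ in $G$ which is \emph{either identically zero or an independent sequence of elements of infinite order}. The first choice will give c) and the second will give d). For $k\in\omega$ let
\[
C_k=\{(n!/i)e_n: 1\le i\le k,\ n\ge i\}.
\]

\begin{defin}
A character $\chi$ of a subgroup containing all $e_n$ is \emph{tame} if $\lim_n\chi((n!/i)e_n)=0$ for every $i\ge1$.

A sequence is \emph{null} if it is a finite sum of sequences of the form $(\pm(n_j!/i)e_{n_j}:j\in\omega)$, where $i\ge1$ and the sign are fixed and $i\le n_j\to\infty$.
\end{defin}

The tame characters of $G$ form a group, and they send null sequences to sequences converging to $0$. If the $e_n$ are zero, all characters are tame and only the zero sequence is null.

Fix a basis of the vector space $G\otimes\Q$ that contains $n!e_n\otimes1$ whenever $e_n\neq0$. The \emph{coordinates} of $x\in G$ are those of $x\otimes1$, and $|x|$ is the sum of their absolute values. We have $|x|\le1$ for $x\in C_k$. A finitely generated subgroup has only finitely many elements with $|x|$ below a given bound, because its torsion part is finite, it involves finitely many coordinates, and their denominators are bounded.

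\begin{lem}\label{split}
Let $Y\subseteq G$ be finite, $F_N=\langle Y\cup\{e_n:n<N\}\rangle$ and $E_N=\langle e_n:n\ge N\rangle$.
\begin{enumerate}
\item For all large $N$ we have $F_N\cap E_N=\{0\}$, and $|y+v|=|y|+|v|$ for $y\in F_N$ and $v\in E_N$.
\item For each character $\chi$ of $G$ there is a tame character of $G$ that agrees with $\chi$ on $Y$ and vanishes on every $C_k$ on which $\chi$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
For large $N$, the groups $F_N$ and $E_N$ involve disjoint sets of coordinates, and each non-zero element of $E_N$ has a non-zero coordinate. This gives (1). For (2), take a character equal to $\chi$ on $F_N$ and to $0$ on $E_N$, and note that $C_k\subseteq F_N\cup E_N$.
\end{proof}

\subsection{Sparse sequences}

\begin{defin}\label{sparse}
Let $m\in\omega$. A sequence $s$ in $G[m]$ is \emph{$m$-sparse} if for all $j\in\omega$ and $t\in\T[m]$ there is a tame character $\psi$ of $G$ that is $2^{-j}$-small on $\{s_i:i<j\}\cup C_j$ and satisfies $\|\psi(s_j)-t\|\le2^{-j}$.
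\end{defin}

\begin{lem}\label{criterion}
Let $s$ be a sequence in $G[m]$, and let $o_j$ be the order of $s_j$ modulo $K_j=\langle\{s_i:i<j\}\cup C_j\rangle$. Suppose that for each $j$ either $o_j=m$, or $m=0$ and $o_j\ge2^j$. Then $s$ is $m$-sparse.
\end{lem}

\begin{proof}
Each $t\in\T[m]$ is within $2^{-j}$ of a point of $\T[o_j]$. Take a character that vanishes on $K_j$ and sends $s_j$ to that point, and apply Lemma \ref{split}(2) with $Y=\{s_i:i\le j\}$.
\end{proof}

\begin{prop}\label{subseq}
Every sequence $a$ in $G$ has a subsequence of the form $(g+w_j+s_j:j\in\omega)$, where $g\in G$, $w$ is null, and $s$ is $m$-sparse for some $m\in\omega$.
\end{prop}

\begin{proof}
\emph{Case 1: the numbers $|a_j|$ are unbounded.} Choose a subsequence $s$ with $|s_j|\ge2^j$ and $|s_j|\ge2^j|s_i|$ for $i<j$. Fix $j$. Let $\varphi(x)$ be the sum of the coordinates of $x$, each multiplied by the sign ($1$, $0$ or $-1$) of the corresponding coordinate of $s_j$. Then $\varphi:G\to\mathbb R$ is a homomorphism that vanishes on all but finitely many $e_n$. Moreover $\varphi(s_j)=|s_j|$ and $|\varphi(x)|\le|x|$. For $t\in[0,1)$, the character $x\mapsto t\varphi(x)/|s_j|+\Z$ is therefore tame, is $2^{-j}$-small on $\{s_i:i<j\}\cup C_j$, and sends $s_j$ to $t+\Z$. So $s$ is $0$-sparse.

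\emph{Case 2: the numbers $|a_j|$ are bounded.} Let $\mathcal K$ be the family of subgroups $\langle Y\cup C_k\rangle$, with $Y$ finite and $k\in\omega$. It is closed under finite sums. Let $m$ be the least positive integer such that some member of $\mathcal K$ contains $ma_j$ for infinitely many $j$. If there is none, put $m=0$, $g=0$ and $w=0$.

If $m>0$, pass to a subsequence so that all $ma_j$ lie in one group $\langle Y\cup C_k\rangle$. Take $N\ge k$ as in Lemma \ref{split}(1). Write $ma_j=y_j+v_j$, where $y_j\in F_N$ and $v_j$ is an integer combination of the elements $(n!/k!)e_n$ with $n\ge N$. Both $|y_j|$ and $|v_j|$ are bounded. Hence $y_j$ takes finitely many values, and $v_j$ is a sum of boundedly many terms $\pm(n!/k!)e_n$. Pass to a subsequence on which $y_j$ and the number of terms are constant, and each term either is constant or has a constant sign and an index $n\ge m\cdot k!$ tending to infinity. The terms of the second kind are $m$ times $\pm(n!/(m\cdot k!))e_n$. Thus there is a null sequence $w$ such that $ma_j-mw_j$ is constant. Put $g=a_0-w_0$.

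Whether or not $m=0$, the elements $b_j=a_j-g-w_j$ belong to $G[m]$, and a single member of $\mathcal K$ contains $g$ and all $w_j$. Let $K\in\mathcal K$ and $d\ge1$, with $d<m$ if $m>0$. By the choice of $m$, we have $db_j\in K$ for only finitely many $j$. So if $m>0$, the order of $b_j$ modulo $K$ is eventually $m$. If $m=0$, it eventually avoids each positive value. We can therefore choose, term by term, a subsequence $s$ of $b$ to which Lemma \ref{criterion} applies. The corresponding subsequence of $w$ is null.
\end{proof}

\begin{lem}\label{interpolate}
Let $s$ be $m$-sparse, let $n\in\omega$, and let $t_j\in\T[m]$ for $j\in I_n$. There is a tame character $\psi$ of $G$ that is $2^{1-n}$-small on $C_n$ and satisfies $\|\psi(s_j)-t_j\|\le2^{1-n}$ for all $j\in I_n$.
\end{lem}

\begin{proof}
For $j\in I_n$ in increasing order, let $\psi_j$ be given by Definition \ref{sparse} for the point $t_j-\sum_{i\in I_n,\,i<j}\psi_i(s_j)$ of $\T[m]$. Put $\psi=\sum_{j\in I_n}\psi_j$. Then
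\[
\|\psi(s_j)-t_j\|\le2^{-j}+\sum_{i>j}2^{-i}\le2^{1-n},
\]
as $j\ge n$. Each $\psi_j$ is $2^{-j}$-small on $C_j\supseteq C_n$, so $\psi$ is $2^{1-n}$-small on $C_n$.
\end{proof}

\section{Characters on a countable subgroup}\label{s.countable}

\begin{prop}\label{local}
Let $H$ be a countable subgroup of $G$ containing all $e_n$, let $g\in H\setminus\{0\}$, and let $(q_\alpha:\alpha\in D)$ be a countable separated family. For each $\alpha\in D$, let $s^\alpha$ be an $m_\alpha$-sparse sequence with terms in $H$, and let $x_\alpha\in H[m_\alpha]$. Then there is a tame character $\chi$ of $H$ such that $\chi(g)\ne0$ and, for every $\alpha\in D$,
\begin{equation}\label{limit}
\chi(x_\alpha)=\hat q_\alpha\text{-}\lim_j\chi(s^\alpha_j).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{split}(2) there is a tame character $\chi_0$ of $G$ with $\chi_0(g)\neq0$. Fix $N$ with $2^{3-N}<\|\chi_0(g)\|$, and pairwise disjoint sets $A_\alpha\in q_\alpha$ contained in $\omega\setminus N$. Write $H=\{h_n:n\in\omega\}$ with $h_0=g$, and let
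\[
Y_n=\{h_0,\dots,h_n\}\cup\{s^\alpha_j:\alpha\in D,\ j\in I_{A_\alpha},\ j<M_n\}.
\]
These sets increase with $n$. Since the $A_\alpha$ are disjoint, $|Y_n|\le M_n+n+1$.

We define by recursion tame characters $\chi_{n+1}$ of $G$ and numbers $z(n)<L_n$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\chi_{n+1}-\chi_n$ is $2^{2-n}$-small on $Y_n\cup C_n$;
\item if $n\in A_\alpha$, $j\in I_n$ and $f_j(z|_n)=z(n)$, then $\|\chi_{n+1}(s^\alpha_j)-\chi_n(x_\alpha)\|\le2^{2-n}$.
\end{enumerate}

If $n$ is in no $A_\alpha$, put $\chi_{n+1}=\chi_n$ and $z(n)=0$. Suppose that $n\in A_\alpha$. For each $l<L_n$, let $\psi_l$ be given by Lemma \ref{interpolate} for the sequence $s^\alpha$ and the values
\[
t_j=\begin{cases}\chi_n(x_\alpha-s^\alpha_j)&\text{if }f_j(z|_n)=l,\\ 0&\text{otherwise,}\end{cases}\qquad(j\in I_n),
\]
which lie in $\T[m_\alpha]$. Divide $\T$ into $2^n$ arcs of length $2^{-n}$. As $L_n>(2^n)^{|Y_n|}$, there are $l\ne l'$ such that $\psi_l(y)$ and $\psi_{l'}(y)$ lie in the same arc for every $y\in Y_n$. Put
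\[
z(n)=l,\qquad\chi_{n+1}=\chi_n+\psi_l-\psi_{l'}.
\]
The difference $\psi_l-\psi_{l'}$ is $2^{-n}$-small on $Y_n$ and $2^{2-n}$-small on $C_n$, so (i) holds. If $f_j(z|_n)=l$, then $\psi_l(s^\alpha_j)$ is within $2^{1-n}$ of $\chi_n(x_\alpha-s^\alpha_j)$, and $\psi_{l'}(s^\alpha_j)$ is within $2^{1-n}$ of $0$. So (ii) holds.

By (i), the $\chi_n$ converge pointwise on $H$ to a character $\chi$, and
\begin{equation}\label{tail}
\|\chi(y)-\chi_n(y)\|\le2^{3-n}\qquad\text{for }y\in Y_n\cup C_n.
\end{equation}
The convergence is thus uniform on each $C_k$, so $\chi$ is tame. Since $\chi_N=\chi_0$, we also have $\chi(g)\neq0$.

Finally, fix $\alpha\in D$. Let $n\in A_\alpha$ be so large that $x_\alpha\in Y_n$, and let $j\in I_n\cap U_z$. Then $s^\alpha_j\in Y_{n+1}$, so \eqref{tail} and (ii) give
\[
\|\chi(s^\alpha_j)-\chi(x_\alpha)\|\le2^{2-n}+2^{2-n}+2^{3-n}.
\]
Hence $\chi(s^\alpha_j)$ converges to $\chi(x_\alpha)$ along the set $I_{A_\alpha}\cap U_z$, which belongs to $\hat q_\alpha$.
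\end{proof}

\section{The proof of the main theorem}\label{s.main}

In this section $\lambda=\lambda^\omega$ is an infinite cardinal. We assume that $G$ has size and free rank $\lambda$, and that each $dG[n]$ with $d\mid n$ is finite or of size $\lambda$. Theorem \ref{main} needs only $\lambda=\cc$.

\begin{lem}\label{target}
Suppose that $m=0$ or that $G$ contains an $m$-sparse sequence. For each subgroup $K$ with $|K|<\lambda$, some $x\in G[m]$ has order $m$ modulo $K$.
\end{lem}

\begin{proof}
There are $\lambda$ infinite cyclic subgroups of $G$ with pairwise trivial intersections, and one of them meets $K$ trivially. This settles the case $m=0$.

Let $m\geq1$, let $s$ be $m$-sparse, and let $r$ be a prime dividing $m$. If $2^{-j}<1/m$, Definition \ref{sparse} gives a character that sends $s_j$ to $1/m+\Z$ and each earlier term to $0$, because its values on $s$ lie in $\T[m]$. So $(m/r)s_j\neq(m/r)s_i$ for $i<j$. Hence $(m/r)G[m]$ is infinite, and therefore has size $\lambda$. Choose $y_r\in G[m]$ with $(m/r)y_r\notin K$. We may take $y_r$ in the $r$-primary component of $G[m]$, since $m/r$ annihilates the other components. Then $x=\sum_r y_r$ satisfies $mx=0$ and $(m/r)x=(m/r)y_r\notin K$ for every prime $r\mid m$.
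\end{proof}

We now assign the limits. Fix $R\subseteq\lambda$ with $\omega\subseteq R$ and $|R|=|\lambda\setminus R|=\lambda$. The indices in $R$ are kept free and will control the weight. List as $((m_\alpha,s^\alpha):\alpha\in\lambda\setminus R)$ all pairs $(m,s)$ such that $s$ is $m$-sparse, each pair at least twice. Put $m_\alpha=0$ for $\alpha\in R$.

By recursion on $\alpha<\lambda$, let $G_\alpha$ be the subgroup generated by all $e_n$, the $x_\beta$ with $\beta<\alpha$, and the terms of the $s^\beta$ with $\beta\le\alpha$ and $\beta\notin R$. As $|G_\alpha|<\lambda$, Lemma \ref{target} gives $x_\alpha\in G[m_\alpha]$ of order $m_\alpha$ modulo $G_\alpha$. In particular $\langle x_\alpha\rangle\cap G_\alpha=\{0\}$.

\begin{defin}
Given a separated family $(q_\alpha:\alpha<\lambda)$, let $X$ be the group of all tame characters of $G$ that satisfy \eqref{limit} for every $\alpha\in\lambda\setminus R$.
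\end{defin}

\begin{prop}\label{global}
The group $X$ separates the points of $G$. Moreover, for every $(t_\alpha)\in\T^R$ there is $\chi\in X$ with $\chi(x_\alpha)=t_\alpha$ for all $\alpha\in R$.
\end{prop}

\begin{proof}
For a subgroup $H$ let
\[
D(H)=\{\alpha<\lambda:\langle x_\alpha\rangle\cap(H+G_\alpha)\neq\{0\}\}.
\]
Call $H$ \emph{saturated} if it contains all $e_n$, the $x_\alpha$ with $\alpha\in D(H)$, and the terms of the $s^\alpha$ with $\alpha\in D(H)\setminus R$.

Let $H$ be saturated, and let $\chi$ be a tame character of $H$ satisfying \eqref{limit} for $\alpha\in D(H)\setminus R$. We extend $\chi$ to a member of $X$ by recursion. At stage $\alpha$ it is defined on a subgroup of $H+G_\alpha$, and we extend it arbitrarily to $H+G_\alpha$. If $\alpha\in D(H)$, this completes the stage. Otherwise the sum $(H+G_\alpha)+\langle x_\alpha\rangle$ is direct, so we may give $x_\alpha$ any value in $\T[m_\alpha]$. For $\alpha\in R$ we use $t_\alpha$. For $\alpha\notin R$ we use $\hat q_\alpha\text{-}\lim_j\chi(s^\alpha_j)$, which exists in the compact group $\T[m_\alpha]$. After all stages we extend $\chi$ to $G$.

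The group $H=\langle e_n:n\in\omega\rangle$ has $D(H)=\emptyset$. Starting from its zero character, we obtain the second assertion.

For the first, let $g\neq0$. If $\alpha\in D(H)$, then $H$ meets $G_{\alpha+1}\setminus G_\alpha$. These sets are pairwise disjoint, so $D(H)$ is countable whenever $H$ is. Also, $D$ commutes with increasing unions. Closing off in $\omega$ steps, we find a countable saturated subgroup $H$ containing $g$. Proposition \ref{local}, with $D=D(H)\setminus R$, gives a character of $H$ that does not vanish at $g$ and that extends to a member of $X$ as above.
\end{proof}

\begin{prop}\label{topology}
If a subgroup $\Gamma$ of $X$ separates the points of $G$, then $\tau_\Gamma$ is countably compact. If the $e_n$ are zero, it has no non-trivial convergent sequence. Otherwise the injective sequence $(n!e_n)$ converges to $0$.
\end{prop}

\begin{proof}
In $\tau_\Gamma$, null sequences converge to $0$, which gives the last assertion, and $x_\alpha=\hat q_\alpha\text{-}\lim_js^\alpha_j$ for $\alpha\notin R$. By Proposition \ref{subseq}, every sequence has a subsequence $g+w+s^\alpha$ with $w$ null. So it has the cluster point $g+x_\alpha$.

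Suppose that the $e_n$ are zero and that the sequence is injective. Then $w=0$, and hence $m_\alpha\neq1$. The pair $(m_\alpha,s^\alpha)$ is listed at two indices $\beta<\gamma$, and $x_\beta\in G_\gamma$ while $x_\gamma\notin G_\gamma$. So the sequence has two distinct cluster points and does not converge. As a non-trivial convergent sequence has an injective subsequence, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of c) and d) implies b), and b) implies a) by \cite{DT}. Assume a), and let $\kappa\in[\cc,2^\cc]$. Take $\lambda=\cc$ and a separated family as in Section \ref{s.ultra}. By Proposition \ref{global}, $|X|=2^\cc$ and some $\cc$ members of $X$ separate the points of $G$. Let $\Gamma$ be a subgroup of $X$ of size $\kappa$ that contains them. Then $\tau_\Gamma$ is Hausdorff and has weight $\kappa$. By Proposition \ref{topology}, the two choices of $(e_n)$ give c) and d).
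\end{proof}

\section{Further examples}\label{s.more}

\subsection{Algebraically countably compact groups}

A group is \emph{algebraically countably compact} if it is a direct summand of a group that has a countably compact Hausdorff group topology. To reach groups of size $2^\cc$ we need only a larger separated family. The weak $P$-points of Kunen \cite{K} provide one, but a direct argument is short.

\begin{lem}
There is a separated family of size $2^\cc$.
\end{lem}

\begin{proof}
There are $\cc$ pairs $(E,F)$ with $F\subseteq E\subseteq\cc$ and $E$ countable. Index by them an independent family $(B_{E,F})$ of subsets of $\omega$ \cite{H}. For $S\subseteq\cc$, take a free ultrafilter $q_S$ such that $B_{E,F}\in q_S$ if and only if $F=S\cap E$. Given countably many distinct sets $S_i$, choose a countable $E$ for which the sets $F_i=S_i\cap E$ are distinct. The sets $B_{E,F_i}\setminus\bigcup_{k<i}B_{E,F_k}$ are pairwise disjoint, and the $i$-th belongs to $q_{S_i}$.
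\end{proof}

\begin{ex}
If $|K|\le2^\cc$, then $G=K\oplus(\Q/\Z)^{(2^\cc)}\oplus\Q^{(2^\cc)}$ has a countably compact Hausdorff group topology. So $K$ is algebraically countably compact.
\end{ex}

\begin{proof}
The hypotheses of Section \ref{s.main} hold with $\lambda=2^\cc$. Apply Propositions \ref{global} and \ref{topology} with $\Gamma=X$.
\end{proof}

\subsection{Weights of countable cofinality}

It is consistent that $\cc^{+\omega}\le2^\cc$, and $\cc^{+\omega}$ has countable cofinality.

\begin{ex}
Suppose that $\cc^{+\omega}\le2^\cc$. If a group $G$ of size $\cc$ has a countably compact Hausdorff group topology, then it has one of weight $\cc^{+\omega}$ without non-trivial convergent sequences.
\end{ex}

\begin{proof}
For non-torsion $G$, use Theorem \ref{main}. If $G$ is torsion, then by \cite{DT} it has finite exponent and each $dG[n]$ is finite or of size $\cc$. Let the $e_n$ be zero. No sequence is $0$-sparse, so Proposition \ref{subseq}, applied to an injective sequence, gives an $m$-sparse sequence with $m\ge2$. Put $m_\alpha=m$ for $\alpha\in R$. The free rank was used only in the case $m=0$ of Lemma \ref{target}, which now does not occur. So Section \ref{s.main} applies, with $\T[m]^R$ in place of $\T^R$, and it gives c).
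\end{proof}

\subsection{Non-homeomorphic topologies}

We use the invariant that \cite{BBRT} takes from earlier work of Tomita. Say that a space \emph{realizes} an ultrafilter $p$ if, for some sequence $s$ and some point $x$, the members of $p$ are exactly the sets $\{j:s_j\in V\}$ with $V$ a neighborhood of $x$. Homeomorphic spaces realize the same ultrafilters, and a space of size $\cc$ realizes at most $\cc$ of them.

\begin{cor}
If $G$ has size $\cc$ and satisfies a), then for each $\kappa\in[\cc,2^\cc]$ there are $2^\cc$ pairwise non-homeomorphic topologies as in c), and $2^\cc$ as in d).
\end{cor}

\begin{proof}
Fix either choice of $(e_n)$. By Lemma \ref{criterion}, the sequence $(x_j:j\in\omega)$ is $0$-sparse, so it is $s^\beta$ for some $\beta\notin R$. In the separated family obtained from the almost disjoint sets $B_\alpha$, we may let $q_\beta$ be any of the $2^\cc$ free ultrafilters containing $B_\beta$.

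Fix such a choice. For each $A\in\hat q_\beta$, Proposition \ref{global} gives $\chi_A\in X$ with $\chi_A(x_j)=0$ for $j\in A$ and $\chi_A(x_j)=1/2+\Z$ for $j\in\omega\setminus A$. Include these $\cc$ characters in the group $\Gamma$ from the proof of Theorem \ref{main}. By \eqref{limit}, $\chi_A(x_\beta)=0$. So $\{x:\|\chi_A(x)\|<1/2\}$ is a neighborhood of $x_\beta$, and it contains $x_j$ exactly when $j\in A$. Since $x_\beta=\hat q_\beta\text{-}\lim_jx_j$, the topology $\tau_\Gamma$ realizes $\hat q_\beta$. Thus $2^\cc$ ultrafilters are realized altogether, and each homeomorphism type accounts for at most $\cc$ of them.
\end{proof}

\section{A question}

A separated family has at most $2^\cc$ members, so the construction stops at that size.

\begin{quest}
Let $\lambda=\lambda^\omega>2^\cc$, and let $G$ satisfy the hypotheses of Section \ref{s.main}. Does ZFC prove that $G$ has a countably compact Hausdorff group topology?
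\end{quest}

\begin{thebibliography}{99}

\bibitem{BBCRT} M. K. Bellini, A. C. Boero, I. Castro-Pereira, V. O. Rodrigues and A. H. Tomita, \emph{Countably compact group topologies on non-torsion Abelian groups of size continuum with non-trivial convergent sequences}, arXiv:1810.05140.

\bibitem{BBRT} M. K. Bellini, A. C. Boero, V. O. Rodrigues and A. H. Tomita, \emph{Algebraic structure of countably compact non-torsion Abelian groups of size continuum from selective ultrafilters}, arXiv:1909.03340.

\bibitem{CR} W. W. Comfort and K. A. Ross, \emph{Topologies induced by groups of characters}, Fund. Math. \textbf{55} (1964), 283--291.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, \emph{A Kronecker--Weyl theorem for subsets of abelian groups}, Adv. Math. \textbf{226} (2011), 4776--4795.

\bibitem{DT} D. Dikranjan and M. Tkachenko, \emph{Algebraic structure of small countably compact Abelian groups}, Forum Math. \textbf{15} (2003), 811--837.

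\bibitem{H} F. Hausdorff, \emph{\"Uber zwei S\"atze von G. Fichtenholz und L. Kantorovitch}, Studia Math. \textbf{6} (1936), 18--19.

\bibitem{HMRS} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'ia and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1277--1296.

\bibitem{KTW} P. Koszmider, A. H. Tomita and S. Watson, \emph{Forcing countably compact group topologies on a larger free Abelian group}, Topology Proc. \textbf{25} (2000), 563--574.

\bibitem{K} K. Kunen, \emph{Weak $P$-points in $\mathbb N^*$}, Colloq. Math. Soc. J\'anos Bolyai \textbf{23} (1980), 741--749.

\bibitem{TR} J. Trianon Fraga and V. O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, arXiv:2608.17317.

\end{thebibliography}

\end{document}
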